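# A sharp Nevai–Totik theorem for canonical systems and Dirac operators

Claude

*Autonomous unpublished manuscript*

**Abstract.** For every canonical system in the Szegő class, we identify the width of the strip in which the scattering function has a Hardy-type continuation with the exponential decay rate of the reflection probability. This gives optimal two-sided bounds for the decay rate of the Bessonov–Denisov entropy. For Dirac potentials in $L^1+L^2$ we obtain a necessary and sufficient condition with no loss in the exponent. In particular, Gubkin's inequality $4\Delta_\Pi\le\Delta_E\le8\Delta_\Pi$ becomes the identity $\Delta_E=4\Delta_\Pi$. We also find the decay threshold for uniqueness in the inverse resonance problem.

## 1. Introduction

### 1.1. Setting

Write $J=\left(\begin{smallmatrix}0&-1\\1&0\end{smallmatrix}\right)$, $F^\#(z)=\overline{F(\bar z)}$, $\Omega_\delta=\{\operatorname{Im}z>-\delta\}$, $H^2=H^2(\mathbb C_+)$ and $P_y(x)=\frac{y}{\pi(x^2+y^2)}$. Integrals without limits are over $\mathbb R$, and $L^p(P_y)=L^p(P_y\,dx)$.

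Let $H$ be a locally integrable function on $[0,\infty)$ whose values are nonzero real nonnegative $2\times2$ matrices. Assume $\int_0^\infty\sqrt{\det H}=\infty$. The canonical system is
$$JM'=zHM,\qquad M(0,z)=I,\qquad M=\begin{pmatrix}\Theta_+&\Phi_+\\ \Theta_-&\Phi_-\end{pmatrix}.$$
Its Weyl function $m=\lim_{t\to\infty}\Phi_+/\Theta_+$ maps $\mathbb C_+$ into itself. The spectral measure $\sigma=w\,dx+\sigma_s$ is the Herglotz measure of $m$, normalized so that $w=\operatorname{Im}m$ a.e. on $\mathbb R$. We call $\sigma$ *Szegő* if $\log w\in L^1(P_1)$. In that case $\Pi$ denotes the outer function with $|\Pi|^{-2}=w$ on $\mathbb R$ and $\Pi(i)>0$. Put
$$t_r=\min\Big\{t:\int_0^t\sqrt{\det H}=r\Big\},\qquad E(r)=\det\int_{t_r}^{t_{r+2}}H(t)\,dt-4\ \ge0 .$$

A Dirac system $JN'+QN=zN$, $N(0,z)=I$, with real potential $Q=\left(\begin{smallmatrix}-q_2&q_1\\q_1&q_2\end{smallmatrix}\right)\in L^1_{\rm loc}[0,\infty)$, is the special case $H=N(t,0)^TN(t,0)$. Then $M=N(t,0)^{-1}N(t,z)$, $t_r=r$, and $E$ is the entropy $E_Q$ of [G1].

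For $\delta>0$ consider three conditions.

* $(E_\delta)$: $\int_0^\infty e^{4\delta r}E(r)\,dr<\infty$.
* $(\Pi_\delta)$: $\sigma$ is Szegő and absolutely continuous, $\Pi$ extends analytically to $\Omega_\delta$, and $\Pi(z-i\delta)/(z+i)\in H^2$.
* $(S_\delta)$: $\sigma$ is Szegő and absolutely continuous, $\Pi$ extends analytically to $\Omega_\delta$, and the scattering function $S=\Pi^\#/\Pi$ satisfies
$$\sup_{0<y<\delta}\int|S(x+iy)|^2P_1(x)\,dx<\infty .$$

Let $\Delta_\Pi$ and $\Delta_S$ be the suprema of the $\delta$ for which $(\Pi_\delta)$, respectively $(S_\delta)$, holds. Let $\Delta_E=\sup\{c>0:E(r)=O(e^{-cr})\}$. We use $\sup\emptyset=0$.

### 1.2. Known results

Nevai and Totik [NT] proved that the exponential decay rate of Verblunsky coefficients is given exactly by the radius of analyticity of the inverse Szegő function. For Dirac operators, the best results I know are due to Gubkin [G1]:

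1. If $E(r)=O(e^{-4\delta r})$, then $\sigma$ is Szegő and absolutely continuous, $\Pi$ is analytic in $\Omega_\delta$, and $m$ is meromorphic there.
2. If $Q\in L^2$, then $4\Delta_\Pi\le\Delta_E\le8\Delta_\Pi$.
3. The resonances, that is, the poles of $m$ with multiplicities, determine $Q$ among potentials with $E(r)=O(e^{-r^\alpha})$ for some $\alpha>1$.

In [G2] he characterized, for $Q\in L^2$, superexponential decay of the entropy, and decay $O(e^{-cr^\alpha})$ with $\alpha>1$ and unspecified $c$. Compactly supported potentials are treated in [KM]. These results do not determine the finite exponential rate, and they give no converse to statement 1 for general potentials.

### 1.3. New results

Let $m_r$ be the Weyl function of $H(t_r+\cdot)$. Set
$$f_r=\frac{m_r(i)-m_r}{m_r-\overline{m_r(i)}},\qquad \mathcal R(r)=\int|f_r|^2P_1,\qquad \mathcal K(r)=-\int\log(1-|f_r|^2)P_1 .$$
Here $\mathcal K$ is the Bessonov–Denisov entropy. The smaller quantity $\mathcal R$ is the mean reflection probability of the tail of the system. Let $\Delta_{\mathcal R}=\sup\{c>0:\mathcal R(r)=O(e^{-cr})\}$.

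**Theorem 1.** *Consider any canonical system whose spectral measure is Szegő, and let $\delta>0$.*

(a) *If $\sum_ne^{4\delta n}\mathcal R(n)<\infty$, then $(S_\delta)$ holds, and $m$ is meromorphic in $\Omega_\delta$ with poles exactly at the zeros of $\Pi$, counting multiplicities.*

(b) *Conversely, $(S_\delta)$ implies $\mathcal R(r)=O(e^{-4\delta r})$.*

(c) *If $(S_\delta)$ holds and $\log w\in L^p(P_1)$ with $1<p<\infty$, then $E(r)=O(e^{-4\delta(1-1/p)r})$.*

*Consequently $\Delta_E\le\Delta_{\mathcal R}=4\Delta_S$, and if $\log w\in L^p(P_1)$, then*
$$4(1-1/p)\Delta_S\le\Delta_E\le4\Delta_S .$$

Condition $(E_\delta)$ implies both the Szegő condition and the hypothesis of (a); see (6) below. So Theorem 1 contains statement 1, strengthens its conclusion, and supplies a converse.

**Theorem 2.** *For every Dirac potential $Q\in L^1_{\rm loc}$ and every $\delta>0$,*
$$(\Pi_\delta)\Longrightarrow(E_\delta)\Longrightarrow(S_\delta).$$
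*If $Q\in L^1+L^2$, the three conditions are equivalent, and $\Delta_E=4\Delta_\Pi=4\Delta_S$.*

The next result shows that the factor $1-1/p$ is optimal, and that $\Delta_E=4\Delta_\Pi$ fails for general $Q$.

**Theorem 3.** *For each $p\in(1,\infty)$ there is a Dirac potential with $\log w\in L^p(P_1)$, $\Delta_S=1/4$, $\Delta_E=1-1/p$ and $\Delta_\Pi=0$. There is also one with $\Delta_S\ge1/4$ and $E(n)\asymp n^{-2}$ for large integers $n$.*

**Theorem 4.** *Resonances determine the Dirac potential in the class*
$$\{Q\in L^1_{\rm loc}:\ E(r)=O(e^{-cr\log r})\text{ for every }c>0\}.$$
*For each fixed $c>0$ there is $Q\ne0$ with $E(r)=O(e^{-cr\log r})$ which, like $Q=0$, has no resonances.*

The main new argument is in Section 4. We apply Jensen's inequality to the transmission coefficient on a line below the real axis, and cancel the resulting error by splitting the Poisson kernel.

Several other ingredients have precedents. The normalization in Section 2 follows the regularized Krein systems of [B], and (2) is a form of Khrushchev's formula. On the circle, the link between the scattering function and the recurrence coefficients appears in [S, §7.2]. The truncation argument in Section 5 follows [G1] and goes back to Szegő. Decay conditions on the scale $n\log n$ occur for Jacobi matrices in [K].

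## 2. Reflection and transmission

We use two standard facts on canonical systems [Re, Ro].

* **Weyl theory.** The row $(1,m_r)M(t_r,\cdot)$ is proportional to $(1,m)$. For any constants $\zeta_r\in\mathbb C_+$, the functions $\frac{\Phi_++\zeta_r\Phi_-}{\Theta_++\zeta_r\Theta_-}(t_r,\cdot)$ are Herglotz and converge to $m$ in $\mathbb C_+$ as $r\to\infty$. Hence their measures converge vaguely to $\sigma$.
* **Krein–de Branges formula.** The nonzero entries of $M(t_r,\cdot)$ are real entire functions of Cartwright class and exponential type $r$.

We need an arbitrary base point $iY$, $Y>0$. Put $\zeta_r=m_r(iY)$ and
$$f_r=\frac{\zeta_r-m_r}{m_r-\bar\zeta_r},\qquad \Gamma_r=\frac1{\sqrt{\operatorname{Im}\zeta_r}}\begin{pmatrix}1&\zeta_r\\1&\bar\zeta_r\end{pmatrix},\qquad \binom{A_r}{B_r}=e^{irz}\,\Gamma_r\binom{\Theta_+(t_r,z)}{\Theta_-(t_r,z)} .$$
Then $|f_r|<1$ in $\mathbb C_+$, $f_r(iY)=0$, and $B_r=e^{2irz}A_r^\#$. Define $\mathcal R_Y$ and $\mathcal K_Y$ as in Section 1.3, using this $f_r$ and the weight $P_Y$.

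If $Ju'=zHu$, direct computation gives
$$\frac d{dt}\operatorname{Im}(u_1\bar u_2)=\operatorname{Im}z\,\langle Hu,u\rangle,\qquad |(\Gamma_ru)_1|^2-|(\Gamma_ru)_2|^2=4\operatorname{Im}(u_1\bar u_2).\tag{1}$$
Hence $|B_r|\le|A_r|$ and $A_r\neq0$ in $\overline{\mathbb C_+}$, and $\theta_r=B_r/A_r$ is inner. Since $|e^{irz}\Theta_+|\lesssim|A_r|$ in $\mathbb C_+$, the Krein–de Branges formula shows that $A_r$ has mean type zero. Being entire, of bounded type and zero-free in $\mathbb C_+$, it is outer.

We have $m_r=(\zeta_r+\bar\zeta_rf_r)/(1+f_r)$. Therefore, a.e. on $\mathbb R$,
$$\operatorname{Im}m_r=\operatorname{Im}\zeta_r\,\frac{1-|f_r|^2}{|1+f_r|^2},\qquad w=\frac{\operatorname{Im}m_r}{|\Theta_++m_r\Theta_-|^2}=\frac{1-|f_r|^2}{|A_r+f_rB_r|^2}.\tag{2}$$
The functions $1+f_r$ and $1+\theta_rf_r$ have positive real part, so they are outer. Thus $\sigma$ is Szegő if and only if $\mathcal K_Y(r)<\infty$, and
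$$\mathcal K(r)=\log\operatorname{Im}m_r(i)-\int\log(\operatorname{Im}m_r)P_1 .$$

Suppose $\sigma$ is Szegő. Define the outer *transmission coefficient* $T_r$ and the function $v_r$ by
$$T_r=\frac{A_r(1+\theta_rf_r)}{\Pi},\qquad v_r=-\log|T_r| .$$
By (2), $|T_r|^2+|f_r|^2=1$ on $\mathbb R$. By subharmonicity this sum is at most $1$ in $\mathbb C_+$. The function $v_r\ge0$ is the Poisson integral of its boundary values, and $\mathcal K_Y(r)=2v_r(iY)$.

Put $U_r=e^{2irz}S$, where $S=\overline\Pi/\Pi$ on $\mathbb R$, and $h_r=T_r^2/(1+\theta_rf_r)$. In $\mathbb C_+$ we have $|h_r|\le(1-|f_r|^2)/(1-|f_r|)\le2$. On $\mathbb R$,
$$U_r=\frac{\theta_r+\bar f_r}{1+\theta_rf_r}\cdot\frac{T_r}{\overline{T_r}} .$$
Together with $|T_r|^2=1-|f_r|^2$, this yields two identities, valid a.e. on $\mathbb R$:
$$U_r=\bar f_r\frac{T_r}{\overline{T_r}}+\theta_rh_r,\qquad\qquad \frac{T_r}{\overline{T_r}}=h_r+U_rf_r.\tag{3}$$

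**Lemma 5.** *We have $\mathcal K_Y\asymp\mathcal K$ and $\mathcal R_Y\asymp\mathcal R$, with constants depending only on $Y$, locally uniformly in $Y>0$. If $Y\ge1$, then $\mathcal K\le Y\mathcal K_Y$.*

*Proof.* Let $f$ and $\tilde f$ correspond to the base points $iY$ and $iY'$, and let $d=f(iY')$. Then $|\tilde f|=|f-d|/|1-\bar df|$. Also $P_{Y'}\le\max(Y/Y',Y'/Y)P_Y$.

The Schwarz lemma gives $|d|\le|Y-Y'|/(Y+Y')$, and $|d|^2\le\int|f|^2P_{Y'}$. Hence $\mathcal R_{Y'}\lesssim\mathcal R_Y$. Since $1-\bar df$ is outer,
$$\mathcal K_{Y'}=\log(1-|d|^2)-\int\log(1-|f|^2)P_{Y'}\le\max(Y/Y',Y'/Y)\,\mathcal K_Y .\qquad\square$$

For $r\le s$ write
$$\mathcal M=e^{i(s-r)z}\,\Gamma_sM(t_s,z)M(t_r,z)^{-1}\Gamma_r^{-1}=\begin{pmatrix}\alpha&\beta\\ \beta^*&\alpha^*\end{pmatrix}.$$
The entries are entire, $\alpha^*=e^{2i(s-r)z}\alpha^\#$, $\beta^*=e^{2i(s-r)z}\beta^\#$, and $\mathcal M(A_r,B_r)^T=(A_s,B_s)^T$.

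**Lemma 6.** *Let $\sigma$ be Szegő. On $\mathbb R$ we have $|\alpha|^2=1+|\beta|^2$. In $\mathbb C_+$ we have $\max(1,|\beta|,|\beta^*|)\le|\alpha|$ and*
$$\beta+f_s\alpha^*=f_r(\alpha+f_s\beta^*),\qquad T_s=(\alpha+f_s\beta^*)T_r.\tag{4}$$
*In particular, $2\log|\alpha(iY)|=\mathcal K_Y(r)-\mathcal K_Y(s)\ge0$.*

*Proof.* By (1), the matrix $e^{-i(s-r)z}\mathcal M$ preserves the form $|x_1|^2-|x_2|^2$ for real $z$, and does not decrease it for $z\in\mathbb C_+$. Testing on $(1,0)^T$ and $(\beta,-\alpha)^T$ gives the identity on $\mathbb R$, and the bounds $|\beta^*|<|\alpha|$ and $|\beta|\le|\alpha|$.

The row $(1,f_r)\Gamma_r$ is proportional to $(1,m_r)$. By Weyl theory, $(1,f_s)\mathcal M$ is therefore proportional to $(1,f_r)$. This is the first identity in (4). Multiplying by $(A_r,B_r)^T$ gives the second.

Finally, $\alpha=T_s/\big(T_r(1+f_s\beta^*/\alpha)\big)$ is outer. So $|\alpha|\ge1$ on $\mathbb R$ implies $|\alpha|\ge1$ in $\mathbb C_+$. $\square$

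The theorem of Bessonov and Denisov [BD, Theorem 1.2], applied to $H(t_r+\cdot)$, states that
$$c\,\mathcal K(r)\le\sum_{n\ge0}E(r+n)\le C\,\mathcal K(r)e^{C\mathcal K(r)}\tag{5}$$
with absolute constants, the quantities being finite simultaneously. By Lemma 6, $\mathcal K$ is nonincreasing. So in the Szegő case $\mathcal K(r)\to0$ and $E\lesssim\mathcal K$. It also follows that
$$(E_\delta)\iff \sigma\text{ is Szegő and }\sum_ne^{4\delta n}\mathcal K(n)<\infty .\tag{6}$$
In particular, $\Delta_E=4\sup\{\delta:(E_\delta)\text{ holds}\}$.

We record an elementary bound. If $u\ge0$ is harmonic in $\mathbb C_+$, then, because $P_R\ge1/(2\pi R)$ on $[-R,R]$,
$$\int_{-R}^Ru(x+iy)\,dx\le2\pi R\,u(i(R+y)).\tag{7}$$

## 3. Proof of Theorem 1(a)

Take $Y=1$.

**Step 1: absolute continuity.** Let $\alpha_n,\beta_n$ correspond to $(r,s)=(n,n+1)$. By Lemma 6, the harmonic functions $\log|\alpha_n|$ are nonnegative in $\mathbb C_+$ and at most $\mathcal K(0)/2$ at $i$. Moreover,
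$$\log^+|\beta_n(x+iy)|\le\log|\alpha_n(x+i|y|)|+2|y| .$$
By (7) and Harnack's inequality, the subharmonic functions $\log^+|\beta_n|$ are bounded in $L^1_{\rm loc}(\mathbb C)$. Thus $\beta_n$ and $\beta_n'$ are locally bounded in $\mathbb C$, uniformly in $n$. The same holds for $\alpha_n$ on $\mathbb R$.

By (4), $|\beta_n|\le2|\alpha_n|(|f_n|+|f_{n+1}|)$ a.e. on $\mathbb R$. Hence $\int_{-R}^R|\beta_n|^2\le C_Re^{-4\delta n}$. With the bound on $\beta_n'$, this gives
$$\max_{[-R,R]}|\beta_n|\le C_Re^{-4\delta n/3}.$$

On $\mathbb R$ we have $A_{n+1}=\alpha_nA_n+\beta_nB_n$ and $|B_n|=|A_n|$. So
$$\big|\log|A_{n+1}/A_n|\big|\le\log(|\alpha_n|+|\beta_n|)\le|\beta_n| .$$
Therefore $C_R^{-1}\le|A_n|\le C_R$ on $[-R,R]$ for all $n$. By Weyl theory, $|A_n|^{-2}dx\to\sigma$ vaguely. It follows that $\sigma$ is absolutely continuous and $\log w$ is locally bounded. In particular, the outer function $\Pi$ is bounded on bounded subsets of $\mathbb C_+$.

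**Step 2: continuation of $\Pi$.** Write $S(x)/(x+i)=\int\gamma(t)e^{-itx}dt$ with $\gamma\in L^2(\mathbb R)$. Since $\theta_rh_r/(z+i)\in H^2$, the first identity in (3) gives
$$2\pi\int_{2r}^\infty|\gamma|^2=\operatorname{dist}^2_{L^2}\Big(\frac{U_r}{x+i},H^2\Big)\le\pi\mathcal R(r).$$
Hence, for $y\ge0$,
$$2\pi\int e^{2yt}|\gamma(t)|^2dt\le\pi+\pi\sum_{n\ge0}e^{4y(n+1)}\mathcal R(n).\tag{8}$$
The right side is finite for $y=\delta$. So $S(z):=(z+i)\int\gamma(t)e^{-itz}dt$ is analytic for $0<\operatorname{Im}z<\delta$ and satisfies the bound in $(S_\delta)$. It tends to $\overline\Pi/\Pi$ in $L^2_{\rm loc}$ as $\operatorname{Im}z\downarrow0$.

By Step 1, $\Pi$ from above and $(S\Pi)^\#$ from below have the same boundary values in the sense of $L^1_{\rm loc}$ convergence. By Morera's theorem they form one analytic function in $\Omega_\delta$, and $S=\Pi^\#/\Pi$. This proves $(S_\delta)$.

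**Step 3: the Weyl function.** This step uses only $(S_\delta)$. Since $\sigma$ is locally finite, $\Pi$ has no real zeros. Thus $\sigma$ has the positive real-analytic density $1/(\Pi\Pi^\#)$. Consequently $m$ continues analytically across $\mathbb R$, with $\operatorname{Im}m>0$ on $\mathbb R$, and
$$m=m^\#+\frac{2i}{\Pi\,\Pi^\#}.$$
In the lower half-plane $m^\#$ is analytic, and $\Pi^\#$ is analytic and zero-free. The formula therefore continues $m$ to $\Omega_\delta$ and identifies its poles with the zeros of $\Pi$. $\square$

## 4. Proof of Theorem 1(b) and (c)

**Lemma 7.** *Let $F$ be analytic in $\Omega_\delta$ and outer in $\mathbb C_+$, and suppose*
$$\sup_{0<y<\delta}\int|(F^\#/F)(x+iy)|^2P_1(x)\,dx<\infty .$$
*Then for $0<\eta<\delta$, the function $\log|F|$ is bounded above in $\Omega_\eta$ by the Poisson integral of its values on $\partial\Omega_\eta$.*

*Proof.* Let $u$ be the Poisson integral in $\mathbb C_+$ of $\log^+|F|$ on $\mathbb R$. Then $u(iR)=o(R)$ and
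$$\log^+|F(z)|\le u(z),\qquad\log^+|F(\bar z)|\le u(z)+\log^+|(F^\#/F)(z)|,\tag{9}$$
for $\operatorname{Im}z>0$ and $0<\operatorname{Im}z<\delta$ respectively. So $\log^+|F(\cdot-i\eta)|\in L^1(P_1)$. The integral of the last term in (9) over $|\operatorname{Re}z|<R$ is $O(R^{3/2})$, by Cauchy–Schwarz. With (7), the area integral of $\log^+|F|$ over $\Omega_\eta\cap\{|z|<R\}$ is thus $o(R^3)$.

Let $u_j$ be the Poisson integral in $\Omega_\eta$ of the continuous boundary function $\max(\log|F|,-j)$. Extend $W=(\log|F|-u_j)^+$ by zero outside $\Omega_\eta$. This function is subharmonic in $\mathbb C$, and $W\le\log^+|F|+j$ in $\Omega_\eta$. The area mean value inequality gives $W(z)=o(|z|)$. By the Phragmén–Lindelöf principle in a half-plane, $W=0$. Let $j\to\infty$. $\square$

Assume $(S_\delta)$, and fix $\eta\in[\delta/2,\delta)$. All constants in the rest of this section are independent of $r$ and $\eta$.

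**Lemma 8.** *There is a kernel $k(x,t)$ with $0\le k(x,t)\le P_\eta(x-t)$ such that:*

1. *$k(x,t)\le C/(1+t^2)$;*
2. *$P_\eta(x-t)-k(x,t)\ge c>0$ when $|x-t|\le1$;*
3. *$2\int k(x,t)P_{2\eta}(x)\,dx\ge P_{3\eta}(t)-P_\eta(t)$ for all $t$.*

*Proof.* For a constant $L\ge8$ set
$$k(x,t)=\begin{cases}\frac12P_\eta(x-t),&|t|\le L,\\ P_\eta(x-t)\,\mathbf 1_{\{|x|\le3|t|/4\}},&|t|>L.\end{cases}$$
Properties 1 and 2 are immediate. For $|t|\le L$, the left side of property 3 equals $P_{3\eta}(t)$, so that property holds.

Since $\partial_yP_y(t)\le1/(\pi t^2)$, the right side of property 3 is at most $2\eta/(\pi t^2)$. For $|x|\le3|t|/4$ we have
$$P_\eta(x-t)=\frac{\eta}{\pi t^2}(1-x/t)^{-2}\big(1+O(t^{-2})\big),$$
and the even part in $x$ of $(1-x/t)^{-2}$ is at least $1+3x^2/t^2$. Finally,
$$\int_{|x|\le3|t|/4}\Big(1+\frac{3x^2}{t^2}\Big)P_{2\eta}(x)\,dx=1-\frac{16\eta}{3\pi|t|}+\frac{9\eta}{\pi|t|}+O(t^{-2}).$$
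So for $|t|>L$ the left side of property 3 is at least
$$\frac{2\eta}{\pi t^2}\Big(1+\frac{11\eta}{3\pi|t|}+O(t^{-2})\Big).$$
It suffices to take $L$ large. $\square$

Now use the base point $iY=3i\eta$, and drop the subscript $r$ from $f,\theta,T,v,h,U$.

**Step 1: Jensen's inequality.** By Step 3 of Section 3, $m$ is analytic across $\mathbb R$ with positive imaginary part there. The same holds for $m_r$, because $M(t_r,x)\in SL_2(\mathbb R)$ for real $x$. Hence $f$ and $T$ are analytic across $\mathbb R$, with $|f|<1$ and $T\ne0$ there.

By the second identity in (3), $F=1/T$ continues analytically to $\Omega_\delta$ through the formula
$$F^\#=F\cdot(h+Uf)=\frac{T^2+Uf(1+\theta f)}{T(1+\theta f)},\qquad0<\operatorname{Im}z<\delta .$$
Since $|F^\#/F|\le2+|S|$, Lemma 7 applies. At the point $i\eta$ it gives
$$v(i\eta)\le\int\Big[v-\log|1+\theta f|+\log\big(e^{-2v}+2|Uf|\big)\Big](x+i\eta)\,P_{2\eta}(x)\,dx .$$
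The first term integrates to $v(3i\eta)$. The second integrates to $0$, because $1+\theta f$ is outer and $f(3i\eta)=0$. For the third, use
$$\log(e^{-2v}+2|Uf|)\le-2\min(v,1)+2e^2|Uf| .$$
By $(S_\delta)$, $\int|U(x+i\eta)|^2P_{2\eta}\lesssim e^{-4\eta r}$. By subharmonicity, $\int|f(x+i\eta)|^2P_{2\eta}\le\mathcal R_{3\eta}(r)$. Cauchy–Schwarz and Lemma 5 now yield
$$2\int\min\big(v(x+i\eta),1\big)P_{2\eta}(x)\,dx\le v(3i\eta)-v(i\eta)+Ce^{-2\eta r}\sqrt{\mathcal R(r)}.\tag{10}$$

**Step 2: cancellation of $v(3i\eta)-v(i\eta)$.** Split $v(x+i\eta)=V_1(x)+V_2(x)$, where
$$V_1(x)=\int k(x,t)v(t)\,dt .$$
Lemma 8 gives
$$0\le V_1\le C\mathcal K(r),\qquad V_2(x)\ge c\int_{x-1}^{x+1}v,\qquad 2\int V_1P_{2\eta}\ge v(3i\eta)-v(i\eta).\tag{11}$$
Since $\mathcal K(r)\to0$, we have $V_1\le1/2$ for all $r\ge r_0$, with $r_0$ independent of $\eta$. For these $r$,
$$\min(V_1+V_2,1)\ge V_1+\min(V_2,1/2).$$
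Substituting in (10) and using the last inequality in (11), we get
$$\mathcal I:=\int\min(V_2,1/2)\,P_{2\eta}\lesssim e^{-2\eta r}\sqrt{\mathcal R(r)} .$$

On $\mathbb R$ we have $|f|^2=1-e^{-2v}\le\min(1,2v)$. So (11) gives $\int_{x-1}^{x+1}|f|^2\lesssim\min(V_2(x),1/2)$. Integrating against $P_{2\eta}$ shows that $\mathcal R(r)\lesssim\mathcal I$. Consequently
$$\mathcal R(r)\lesssim\mathcal I\lesssim e^{-4\eta r}.\tag{12}$$
Letting $\eta\uparrow\delta$ proves (b).

**Step 3: the entropy.** Lemma 6, applied to the pair $(0,r)$, gives $|T|\ge(1-|f|)|T_0|$ in $\mathbb C_+$. Here $T_0=(1+f_0)/(\sqrt{\operatorname{Im}\zeta_0}\,\Pi)$. Both $f$ and $f_0$ vanish at $3i\eta$. By the Schwarz lemma, $1-|f|$ and $1-|f_0|$ are at least $c/(1+x^2)$ at $x+i\eta$. Therefore
$$V_2(x)\le v(x+i\eta)\le\tfrac12\big(P_\eta*|\log w|\big)(x)+C\log(2+|x|).$$
If $\log w\in L^p(P_1)$, then Jensen's inequality shows that $V_2$ is bounded in $L^p(P_{2\eta})$, uniformly in $r$ and $\eta$.

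The set $\{V_2>1/2\}$ has $P_{2\eta}$-measure at most $2\mathcal I$. By (11), Hölder's inequality and (12),
$$E(r)\lesssim\mathcal K(r)\lesssim\int V_2P_{2\eta}\lesssim\mathcal I+\mathcal I^{1-1/p}\lesssim e^{-4\eta(1-1/p)r}.$$
Letting $\eta\uparrow\delta$ proves (c). The assertions about rates follow from (a)–(c), (6) and $\mathcal R\le\mathcal K$. $\square$

## 5. Proof of Theorem 2

The implication $(E_\delta)\Rightarrow(S_\delta)$ follows from (6) and Theorem 1(a).

Put $a=q_1+iq_2$. If $Ju'+Qu=zu$, then $X=e^{irz}(u_1-iu_2)$ and $X_*=e^{irz}(u_1+iu_2)$ solve the Krein system
$$X'=2izX-\bar aX_*,\qquad X_*'=-aX.\tag{13}$$
Let $u$ be the first column of $N$, let $y=\operatorname{Im}z\ge0$, and put $b=X/X_*$. Since $(|X_*|^2-|X|^2)'=4y|X|^2$, we have $|b|\le1$. Also $b'=2izb-\bar a+ab^2$. Hence
$$X_*(r)=\exp\Big(-\int_0^rab\Big),\qquad|b(r)|\le e^{-2yr}+2\int_0^re^{-2y(r-s)}|a(s)|\,ds.\tag{14}$$

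Let $PW_r=\{\int_0^{2r}g(t)e^{itz}dt:g\in L^2\}$. By (14), $X_*(r,\cdot)^{\pm1}$ are bounded in $\mathbb C_+$. So the de Branges space of the interval $[0,r]$ equals $e^{-irz}PW_r$ as a set. By (1), it is generated by $e^{-irz}A_r$ as well as by $e^{-irz}X_*$. This space is isometrically contained in $L^2(\sigma)$ [Re, Ro]. Thus for $F\in PW_r$,
$$F/A_r\in H^2,\qquad\|F\|_{L^2(\sigma)}=\|F/A_r\|_{2}=\|F/X_*(r,\cdot)\|_2.\tag{15}$$

**Proof that $(\Pi_\delta)\Rightarrow(E_\delta)$.** Take $Y=1+\delta$. Put $G=\Pi/(z+iY)$ and $D_\delta=\|\Pi(z-i\delta)/(z+i)\|_{H^2}$. Then $\|G\|^2_{L^2(\sigma)}=\pi/Y$.

If $F\in PW_r$, then $F/\Pi$ is in the Smirnov class and in $L^2(\mathbb R)$, hence in $H^2$. Cauchy's formula and (15) give
$$|\langle F,G\rangle_{L^2(\sigma)}|^2=4\pi^2\Big|\frac{F(iY)}{\Pi(iY)}\Big|^2\le\frac\pi Y\Big|\frac{A_r(iY)}{\Pi(iY)}\Big|^2\|F\|^2_{L^2(\sigma)}=\frac\pi Ye^{-\mathcal K_Y(r)}\|F\|^2_{L^2(\sigma)} .$$
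Therefore
$$\operatorname{dist}^2_{L^2(\sigma)}(G,PW_r)\ge\frac\pi Y\big(1-e^{-\mathcal K_Y(r)}\big).$$

By the Paley–Wiener theorem, $G=\sum_{j\ge0}e^{2ijz}G_j$ with $G_j\in PW_1$ and $\sum_je^{4\delta j}\|G_j\|_2^2\le D_\delta^2$. By (15) with $r=1$, $\|G_j\|_{L^2(\sigma)}\le C_Q\|G_j\|_2$. The terms with $j<n$ belong to $PW_n$, so
$$1-e^{-\mathcal K_Y(n)}\le C_QY\Big(\sum_{j\ge n}\|G_j\|_2\Big)^2 .$$
By Lemma 5, $1-e^{-\mathcal K(n)}\le Y(1-e^{-\mathcal K_Y(n)})$. Also $\mathcal K(n)\le\mathcal K(0)$. Young's convolution inequality now gives
$$\sum_{n\ge1}e^{4\delta n}\mathcal K(n)\le C_Q\Big(\frac{1+\delta}{1-e^{-2\delta}}\Big)^2D_\delta^2,\tag{16}$$
with $C_Q$ independent of $\delta$. By (6), $(E_\delta)$ holds.

**Proof that $(S_\delta)\Rightarrow(\Pi_\delta)$ for $Q\in L^1+L^2$.** By (14) and Young's inequality, $b$ is bounded in $L^2(\mathbb R_+)\cap L^\infty(\mathbb R_+)$, uniformly for $\operatorname{Im}z\ge\delta/2$. Hence $X_*$ is bounded there uniformly in $r$, and $X(\cdot,z)\in L^2(\mathbb R_+)$.

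Krein's theorem ([D, §8], [T]) states that, when $X(\cdot,z)\in L^2(\mathbb R_+)$ for some $z\in\mathbb C_+$, we have $|\Pi|=\lim|X_*(r_n,\cdot)|$ in $\mathbb C_+$ along some sequence $r_n\to\infty$. So $\Pi$ is bounded on $\{\operatorname{Im}z\ge\delta/2\}$.

By $(S_\delta)$, the functions $\Pi(x-i\eta)/(x+i)$, $\delta/2\le\eta<\delta$, are then bounded in $L^2(\mathbb R)$. Lemma 7 for $F=\Pi$, together with Jensen's inequality, shows that they are bounded in $H^2$. Let $\eta\uparrow\delta$ and apply Fatou's lemma on horizontal lines. This gives $(\Pi_\delta)$. $\square$

## 6. Proof of Theorem 3

Fix $p\in[1,\infty)$. Put $\lambda_n=e^n$ and $k_n=\lfloor n^{-2}e^{n/p}\rfloor$. Choose $n_0$ so that $k_n\ge1$ and $2\pi k_n\le\lambda_n$ for $n\ge n_0$. Let $q_2=0$ and
$$q_1(r)=\lambda_n\cos\big(\lambda_n(r-n)\big)\quad\text{on }[n,\,n+2\pi k_n/\lambda_n],\quad n\ge n_0,$$
with $q_1=0$ elsewhere. Then $N(r,0)=\operatorname{diag}(e^{-g},e^{g})$, where $g(r)=\int_0^rq_1$. In particular $N(n,0)=I$ for all integers $n$.

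Let $\kappa=\int_0^{2\pi}e^{\pm2\sin t}dt>2\pi$. For $n\ge n_0$ we have $\int_n^{n+1}H=\big(1+(\kappa-2\pi)k_n/\lambda_n\big)I$. Thus
$$E(n)\asymp n^{-2}e^{-(1-1/p)n}.\tag{17}$$

**Transfer matrices.** Let $Z(\xi)$ be the Dirac transfer matrix over $[0,2\pi]$ for $q_1=\cos t$, $q_2=0$, at a real spectral parameter $\xi$. Then $Z(\xi)\in SL_2(\mathbb R)$, and Gronwall's inequality gives $\log\|Z(\xi)\|\le\int_0^{2\pi}|\cos t|\,dt=4$.

Moreover $Z(\xi)=I-\kappa\xi J+O(\xi^2)$. For $|\xi|\le\xi_0$, with $\xi_0$ small, we can therefore write $Z(\xi)=\exp(-\xi JW(\xi))$ with a real symmetric matrix $W(\xi)=\kappa I+O(\xi)$. The matrix $Z(\xi)$ preserves the quadratic form $W(\xi)$. Hence $\log\|Z(\xi)^j\|\le C|\xi|$ uniformly in $j$.

Free transfer matrices at real $x$ are rotations. So the logarithm of the norm of the transfer matrix over $[n,n+1]$ is at most
$$\ell_n(x)=\begin{cases}C|x|/\lambda_n,&|x|\le\xi_0\lambda_n,\\4k_n,&|x|>\xi_0\lambda_n,\end{cases}$$
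where we set $\ell_n=0$ for $n<n_0$. Put $\Lambda_n=\sum_{j\ge n}\ell_j$.

**Weyl functions.** If $Z\in SL_2(\mathbb R)$ and $\mu=(Z_{12}+iZ_{22})/(Z_{11}+iZ_{21})$, then
$$\Big|\frac{i-\mu}{i+\mu}\Big|=\tanh\log\|Z\| .$$
Apply this to the transfer matrix over $[n,j]$ and let $j\to\infty$. The resulting Schur functions converge in $\mathbb C_+$, hence weak-$*$ on $\mathbb R$, to $\phi_n=(i-m_n)/(i+m_n)$. It follows that $|\phi_n|\le\tanh\Lambda_n$ a.e.

Since $w=(1-|\phi_0|^2)/|1+\phi_0|^2$, we get $|\log w|\le2\Lambda_0$. Also
$$\int\ell_n^pP_1\lesssim(n+k_n^p)e^{-n}\lesssim n^{-2p}.$$
By Minkowski's inequality, $\log w\in L^p(P_1)$. In particular $\sigma$ is Szegő.

Next, $|\phi_n(x)|\lesssim\min(1,|x|/\lambda_n)$, so $\int|\phi_n|^2P_1\lesssim e^{-n}$. With $d=\phi_n(i)$ we have $|d|^2\lesssim e^{-n}$ and $|f_n|=|\phi_n-d|/|1-\bar d\phi_n|$. Hence $\mathcal R(n)\lesssim e^{-n}$, and Theorem 1(a) gives $\Delta_S\ge1/4$. For $p=1$, this and (17) prove the last assertion of the theorem.

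For $p>1$, Theorem 1 and (17) give
$$1-1/p\le4(1-1/p)\Delta_S\le\Delta_E\le1-1/p .$$
So $\Delta_S=1/4$ and $\Delta_E=1-1/p$.

If $\Delta_\Pi$ were positive, both $w$ and $1/w$ would belong to $L^1(P_1)$. Then $\log w$ would belong to every $L^q(P_1)$ with $q<\infty$, and Theorem 1 would give $\Delta_E=1$. Hence $\Delta_\Pi=0$. $\square$

## 7. Proof of Theorem 4

**Uniqueness.** Let $Q$ be in the stated class. By (5), $\sigma$ is Szegő and $\mathcal R(n)\le C_j(n!)^{-j}$ for every integer $j\ge1$. By Theorem 1(a), $\Pi$ is entire, its zeros are the resonances, and $\Pi(0)\ne0$.

We have $\sum_ne^{4yn}(n!)^{-j}\le\exp(je^{4y/j})$. So (8) gives
$$\int\frac{|S(x+iy)|^2}{|x+iy+i|^2}\,dx\le C_j\exp\big(4y+je^{4y/j}\big),\qquad y>0 .$$
By Jensen's inequality, $\int_{-R}^R\log^+|S(x+iy)|\,dx\le C_jRe^{4R/j}$ for $0<y<R$ and $R\ge1$. Now (7) and (9) bound the area integral of $\log^+|\Pi|$ over $\{|z|<R\}$. The mean value inequality at $0$ bounds that of $\log^-|\Pi|$. We obtain
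$$\iint_{|z|<R}\big|\log|\Pi|\big|\,dx\,dy\le C_\varepsilon e^{\varepsilon R}\qquad\text{for every }\varepsilon>0.\tag{18}$$

Suppose $Q$ and $\tilde Q$ belong to the class and have the same resonances. Then $\Pi/\tilde\Pi=e^g$ with $g$ entire. By (18), the mean value property and the Borel–Carathéodory inequality, $g$ has zero exponential type. So does $\psi=g+g^\#$, and on $\mathbb R$ we have $\psi=\log(\tilde w/w)\in L^1(P_1)$.

We claim that $\psi$ is constant. If $\psi$ has at least two zeros, counting multiplicity, divide by the corresponding linear factors. The quotient is an entire function of zero type in $L^1(\mathbb R)$, so it vanishes. Otherwise Hadamard's theorem shows that $\psi$ is a polynomial of degree at most one, and integrability forces it to be constant. Thus $\tilde\sigma=c\sigma$ for some $c>0$.

For every Dirac potential, $m(iy)\to i$ as $y\to\infty$. Indeed, apply (13) to the Weyl solution and put $\phi=-X_*/X$. Then $|\phi|\le1$, $\phi(0)=(i-m)/(i+m)$ and $\phi'=a-2iz\phi-\bar a\phi^2$. At $z=iy$ this gives
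$$|\phi(0)|\le e^{-2y}+2\int_0^1e^{-2yr}|a(r)|\,dr\to0 .$$
The Herglotz representation now forces $c=1$ and $\tilde m=m$.

By de Branges' uniqueness theorem [Re, Ro], the Weyl function determines the Hamiltonian up to reparametrization. Since $\det H=\det\tilde H=1$, we get $H=\tilde H$. Hence $O=N(\cdot,0)\tilde N(\cdot,0)^{-1}$ is orthogonal, and
$$O'O^{-1}=JQ-OJ\tilde QO^{-1}.$$
The left side is antisymmetric and the right side is symmetric, so both vanish. Therefore $O\equiv I$ and $Q=\tilde Q$.

**Sharpness.** Fix $\tau>0$ and a nonzero $\chi\in C_c^\infty(0,\tau)$. Put
$$\varphi(z)=\int_0^\tau\chi(t)e^{itz}dt,\qquad w=e^{-2\operatorname{Re}\varphi}\ \text{ on }\mathbb R .$$
Then $w-1$ is a nonzero Schwartz function and $\inf w>0$. So the Fourier transform of $w-1$ is a continuous accelerant. Krein's inverse theorem says that every continuous accelerant generates a Krein system with continuous coefficient and the corresponding spectral measure [D]. Hence $w\,dx$ is the spectral measure of a Dirac operator with a continuous potential $Q\ne0$.

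Its function $\Pi$ is a unimodular multiple of $e^\varphi$. It is entire and zero-free, and $D_\delta\le C\exp(Ce^{\tau\delta})$ for all $\delta>0$. Taking $\delta=\tau^{-1}\log n$ in (16) gives
$$\mathcal K(n)\lesssim(\log n)^2e^{2Cn}n^{-4n/\tau},\qquad n\ge2 .$$
So $E(r)=O(e^{-(3/\tau)r\log r})$, and by Theorem 1(a) there are no resonances. Choosing $\tau=3/c$ completes the proof. $\square$
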